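# Sandpile measures from summable edge lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Járai and Werning proved that the stationary Abelian sandpile measures converge along every exhaustion of an infinite graph, provided that every tree of the wired uniform spanning forest has one end. We give a short proof. Assign the edges the lengths $3^{-1},3^{-2},\dots$, so that infinity is at finite distance and no two paths have the same length. A single formula then turns trees into sandpiles in both finite and infinite volume, and the theorem follows by dominated convergence. The same formula shows that the limit exists on every transient graph, with no assumption on ends.

## 1. Introduction

Let $G=(V,E)$ be an infinite, connected, locally finite graph. Multiple edges are allowed. Loops only shift sandpile heights by constants, so we assume there are none. We write $e=xy$ when the edge $e$ has endpoints $x$ and $y$, and $\deg_F(x)$ for the number of edges from $x$ to a set $F$.

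For finite $U\subset V$, the wired graph $G_U$ is obtained by merging $V\setminus U$ into one vertex, the *sink*, and deleting the resulting loops. Its edges are the edges of $G$ that meet $U$. Let $\nu_U$ be the stationary distribution of the Abelian sandpile on $G_U$. An *exhaustion* is an increasing sequence of finite sets $V_n$ with union $V$.

We use the following two classical facts, which can be taken as the definitions of the objects in the theorem.

**(A)** ([4, 11]; see also [6, Lemma 4.2].) The measure $\nu_U$ is uniform on the *recurrent sandpiles*. These are the functions $\eta:U\to\mathbb Z$ with $0\le\eta(x)<\deg(x)$ such that every nonempty $F\subseteq U$ contains a vertex $x$ with $\eta(x)\ge\deg_F(x)$.

**(B)** ([12, 2].) Along every exhaustion, the uniform spanning tree of $G_{V_n}$ converges in law, in $\{0,1\}^E$, to the same random forest. This is the *wired uniform spanning forest* (WSF). All its trees are infinite.

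An infinite tree has *one end* if exactly one infinite self-avoiding path starts at each vertex. We call a spanning forest *one-ended* if all its trees have one end.

**Theorem 1** (Járai and Werning [10, Theorem 3]). *Suppose that the WSF of $G$ is almost surely one-ended. Then there is a unique probability measure $\nu$ on $\prod_{x\in V}\{0,\dots,\deg(x)-1\}$ such that $\nu_{V_n}\to\nu$ weakly along every exhaustion.*

Here weak convergence means that the joint law of any finitely many heights converges.

### Previous work

Athreya and Járai [1] constructed $\nu$ on $\mathbb Z^d$ for $d\ge2$, and Járai [7] treated further classes of graphs. Some hypothesis is necessary: Járai and Lyons [9] showed that the limit is not unique on ladder graphs. See [8] for a survey.

The simplest proof of Theorem 1 that I know of is the original one. For each finite set $Q$, it builds a two-phase version of the Majumdar–Dhar burning bijection [11] and conditions on the set $W$ left unburnt by the first phase. It identifies the conditional law on $W$ with the sandpile measure of an auxiliary graph, and identifies $W$ with the set of descendants of $Q$ in the tree. It then passes to the limit in a series over $W$ by a tightness argument.

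Gamlin and Járai [5] extended this construction to an unbounded number of phases, and so exhibited $\nu$ as a continuous injective image of the WSF. Their convergence argument is that of [10].

### What is new

As noted in [5], the main difficulty is that burning starts at the sink, which recedes to infinity. We remove it by letting the fire cross the edges in *summable* times. The burning times then stay bounded and converge. One choice of crossing times also eliminates all ties.

The resulting proof needs no phases, tie-breaking rules, auxiliary graphs, conditioning, series over $W$ or tightness estimate. It is given in full in Section 2, including the finite bijection. We assume neither an earlier bijection nor the matrix-tree theorem. The proof also gives a closed formula for a sample from $\nu$, namely (1) below.

Several ideas are inherited. The finite bijection is the Majumdar–Dhar bijection with unequal crossing times. It is also a close relative of the bijections of Chebikin and Pylyavskyy [3, Section 4], some of which order tree paths by sums of labels. The idea of burning distant regions first is present in [10, 5]. The new step is to use summable lengths to take the infinite-volume limit.

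The method also gives the following result, which I have not found in the literature. It is a further answer to Járai's question [7, Open question 1] of when the limit exists.

**Theorem 2.** *The conclusion of Theorem 1 holds whenever simple random walk on $G$ is transient, whether or not the WSF is one-ended.*

Theorem 2 is proved in Section 3, which is not needed for Theorem 1.

## 2. Proof of Theorem 1

Enumerate the edges of $G$ as $e_1,e_2,\dots$, and put
$$
\ell(e_i)=3^{-i},\qquad \ell(A)=\sum_{e\in A}\ell(e)\quad\text{for }A\subseteq E .
$$
The total length is finite. Each edge is longer than all later edges together, so distinct sets of edges, finite or infinite, have distinct lengths. For sets of edges, $A_n\to A$ means that the indicator functions converge pointwise.

Let $T$ be either a spanning tree of $G_U$ with $U$ finite, or a one-ended spanning forest of $G$, in which case we put $U=V$. For $x\in U$, let $P_T(x)$ be the self-avoiding path in $T$ from $x$ to the sink or to infinity, viewed as a set of edges. For $x\notin U$, let $P_T(x)=\emptyset$. Put $h_T(x)=\ell(P_T(x))$, and define
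$$
\boxed{\ \eta_T(x)=\#\{\,e=xy:\ h_T(y)+\ell(e)>h_T(x)\,\}\ }\qquad (x\in U).\tag{1}
$$
We call the edges counted in (1) *late* at $x$.

There are no accidental ties: for $x\in U$ and $e=xy$,
$$
h_T(y)+\ell(e)=h_T(x)\iff e\text{ is the first edge of }P_T(x).\tag{2}
$$
The implication $\Leftarrow$ is clear. Conversely, equality gives $h_T(y)<h_T(x)$, so $P_T(y)$ does not pass through $x$ and does not contain $e$. The sets $P_T(y)\cup\{e\}$ and $P_T(x)$ then have the same length, so they are equal, and (2) follows.

### Step 1. For finite $U$, the map $T\mapsto\eta_T$ is a bijection from the spanning trees of $G_U$ to the recurrent sandpiles.

*The sandpile $\eta_T$ is recurrent.* The first edge of $P_T(x)$ is not late at $x$, so $\eta_T(x)<\deg(x)$. Given a nonempty $F\subseteq U$, choose $x\in F$ minimizing $h_T$. Every edge from $x$ to $F$ is late at $x$, so $\eta_T(x)\ge\deg_F(x)$.

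*The map is injective.* Let $T\ne T'$, and write $h=h_T$ and $h'=h_{T'}$. A tree consists of the first edges of its paths, so $h\neq h'$ by (2). Among the vertices where $h$ and $h'$ differ, choose $x$ minimizing $\min(h(x),h'(x))$. Say $h(x)<h'(x)$.

Suppose that $e=xy$ is not late at $x$ for $T$. Then $h(y)<h(x)$, so $h'(y)=h(y)$ by the choice of $x$. Hence
$$
h'(y)+\ell(e)\le h(x)<h'(x).
$$
Thus $e$ is not late for $T'$, and it is not the first edge of $P_{T'}(x)$. That first edge is one more edge that is not late for $T'$. Therefore $\eta_{T'}(x)<\eta_T(x)$.

*The map is surjective.* Let $\eta$ be recurrent. Ignite the sink at time $0$. When a vertex ignites, it sends a flame along each incident edge $e$, and the flame arrives after time $\ell(e)$. A vertex $x\in U$ ignites as soon as at least $\deg(x)-\eta(x)\ge1$ flames have reached it.

Let $F$ be the set of vertices that never ignite. Each $x\in F$ receives $\deg(x)-\deg_F(x)$ flames, and this is too few, so $\eta(x)<\deg_F(x)$. By (A), $F$ is empty.

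Let $h(x)$ be the ignition time of $x$. For each $x\in U$, choose an edge along which a flame reaches $x$ at time $h(x)$. Following this edge $e$ from $x$ decreases $h$ by $\ell(e)$. So the chosen edges form a spanning tree $T$ of $G_U$ with $h_T=h$. By (2), only one flame reaches $x$ at time $h(x)$. Hence exactly $\deg(x)-\eta(x)$ flames have arrived by that time, and the other $\eta(x)$ edges are late. Thus $\eta_T=\eta$.

### Step 2. The paths converge.

Fix an exhaustion $(V_n)$. By (B) and Skorokhod's representation theorem, we can realize uniform spanning trees $T_n$ of $G_{V_n}$ and the WSF $T$ on one probability space so that, almost surely, $T_n\to T$ and $T$ is one-ended. We claim that on this event
$$
P_{T_n}(x)\to P_T(x)\qquad\text{for every }x\in V.\tag{3}
$$

An edge outside $T$ is eventually outside $T_n$, so consider $e\in T$. Since $T$ is one-ended, deleting $e$ cuts off a finite component $D$, and $e\in P_T(x)$ if and only if $x\in D$. For large $n$, we have $D\subseteq V_n$, and $T_n$ agrees with $T$ on the finitely many edges that meet $D$. Then $D$ is also the component that $e$ cuts off from the sink in $T_n$. So $e\in P_{T_n}(x)$ if and only if $x\in D$. This proves (3).

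### Step 3. The heights converge.

Since $\ell(E)<\infty$, (3) and dominated convergence give $h_{T_n}\to h_T$ pointwise.

Fix $x$ and an edge $e=xy$. If $e$ is the first edge of $P_T(x)$, then by (3) it is eventually the first edge of $P_{T_n}(x)$, and it is late for neither. Otherwise $h_T(y)+\ell(e)-h_T(x)\ne0$ by (2), so the corresponding quantity for $T_n$ eventually has the same sign. As $x$ has finite degree,
$$
\eta_{T_n}(x)=\eta_T(x)\qquad\text{for all large }n.
$$

By Step 1, $\eta_{T_n}$ has law $\nu_{V_n}$. Hence $\nu_{V_n}$ converges weakly to the law $\nu$ of $\eta_T$. (The map $T\mapsto\eta_T$ is measurable, because $e\in P_T(x)$ exactly when the component of $x$ in $T\setminus\{e\}$ is finite.) The law of $\eta_T$ does not depend on the exhaustion, and weak limits are unique. This proves Theorem 1. $\qquad\blacksquare$

## 3. Proof of Theorem 2

One-endedness served only to define the paths $P_T(x)$ and to prove (3). Consider any family of infinite self-avoiding paths $P(x)$, one from each vertex $x$, such that two paths that meet coincide from then on. Formula (1), property (2) and Step 3 apply to such a family without change.

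It therefore suffices to construct a random family of this kind, not depending on the exhaustion, and to couple it with uniform spanning trees $T_n$ so that $P_{T_n}(x)\to P(x)$ almost surely for every $x$. We use Wilson's algorithm rooted at infinity, due to Benjamini, Lyons, Peres and Schramm [2, Theorem 5.1], and check the convergence directly.

**The coupling.** Enumerate $V$ as $v_1,v_2,\dots$, and let $X^i$ be independent simple random walks started at $v_i$. By transience, we may assume that each walk visits each vertex only finitely often.

The loop-erasure $\operatorname{LE}(X)$ of such a walk, or of a finite walk, starts at $X(0)$. From each of its vertices it follows the edge that $X$ takes after its last visit to that vertex.

For $U=V_n$ or $U=V$, construct paths from $v_1,v_2,\dots$ in turn, as follows.

1. Run $X^i$ until it is first outside $U$ or on an earlier path. If this never happens, run it forever.
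2. Take the loop-erasure.
3. If the walk stopped on an earlier path, continue along that path.

By induction, the paths are self-avoiding, and two paths that meet coincide from then on. Call them $P_n(v_i)$ when $U=V_n$, and $P(v_i)$ when $U=V$. The paths $P(v_i)$ are infinite and do not depend on the exhaustion. Wilson's theorem [13] states that the $P_n(v_i)$ are the paths to the sink in a uniform spanning tree $T_n$ of $G_{V_n}$.

**Convergence.** We prove $P_n(v_i)\to P(v_i)$ by induction on $i$. For each $j<i$, the induction hypothesis and local finiteness give two facts.

- **(a)** Each finite initial segment of $P(v_j)$ is an initial segment of $P_n(v_j)$ for large $n$.
- **(b)** Each vertex or edge not on $P(v_j)$ is not on $P_n(v_j)$ for large $n$.

Write $X=X^i$, and let $\tau_n$ and $\tau$ be its stopping times for $U=V_n$ and $U=V$.

*Suppose $\tau<\infty$*, with $X(\tau)$ on $P(v_j)$ and $j<i$. By (a) and (b), $\tau_n=\tau$ for large $n$. The path $P_n(v_i)$ is then $\operatorname{LE}(X[0,\tau])$ followed by $P_n(v_j)$ with a fixed initial segment removed. This converges to $P(v_i)$.

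*Suppose $\tau=\infty$*, so that $P(v_i)=\operatorname{LE}(X)$. By (b), $\tau_n\to\infty$. Let $t_k$ be the time of the last visit of $X$ to the $k$th vertex of $\operatorname{LE}(X)$. Once $\tau_n\ge t_k$, the paths $\operatorname{LE}(X[0,\tau_n])$ and $\operatorname{LE}(X)$ agree up to that vertex. Beyond it, both use only edges crossed after time $t_k$. Since $t_k\to\infty$ and each edge is crossed finitely often,
$$
\operatorname{LE}(X[0,\tau_n])\to P(v_i).
$$

The rest of $P_n(v_i)$, if there is any, is the part after $X(\tau_n)$ of some $P_n(v_j)$ with $j<i$. We check that a fixed edge $e$ is eventually not in this part. If $e\notin P(v_j)$, this follows from (b). If $e\in P(v_j)$, then by (a) it eventually lies in a fixed finite initial segment of $P_n(v_j)$. By transience, $X(\tau_n)$ is eventually outside that segment, so $e$ cannot come after it.

Hence $P_n(v_i)\to P(v_i)$ in both cases. Steps 1 and 3 now give Theorem 2. $\qquad\blacksquare$

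**Example.** Glue an infinite ladder to $\mathbb Z^3$ at a single vertex $o$. The resulting graph is transient, so Theorem 2 applies. To see that Theorem 1 does not, take $v_1=o$ above; the union of the paths $P(x)$ is the WSF by [2, Theorem 5.1]. Since the ladder is recurrent, $P(o)$ lies in $\mathbb Z^3$, and the path from every vertex of the ladder passes through $o$. So the tree containing $o$ has at least two ends.

Together, Theorems 1 and 2 show that the sandpile measure can fail to be unique only when $G$ is recurrent and its WSF is not almost surely one-ended, as for the ladders of [9].
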